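# Heterogeneity or Invalidity? Overidentification in Shift-Share Designs Without Constant Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** When an overidentification test rejects in a shift-share design, the instruments may be invalid or the treatment effects may be heterogeneous. We show that a single cross section separates these explanations in the random coefficient model used in this literature. (i) With linear effects, an invalid design can be observationally equivalent to a valid one only if the average treatment effect in the latter does not exist. (ii) With unrestricted, unit specific dose response functions, validity is equivalent to one moment equality, provided the instruments can move all units to common treatment levels. This overlap condition is essentially necessary. For linear effects we construct uniformly consistent tests under exogenous shares and under exogenous shocks. Given overlap and the conditional density of one instrument, we also construct a finite sample test for unrestricted effects and any number of sectors. Its separation rate is minimax optimal, and would not improve if the treatment were known to have no effect.

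## 1 Introduction

A shift-share design contains many instruments. Either the shares are taken to be exogenous (Goldsmith-Pinkham, Sorkin and Swift, 2020) or the shocks are (Adão, Kolesár and Morales, 2019; Borusyak, Hull and Jaravel, 2022). Under constant effects both strategies are heavily overidentified. Hahn, Kuersteiner, Santos and Willigrod (2024), henceforth HKSW, develop tests of these restrictions and find evidence against both strategies in the China shock data of Autor, Dorn and Hanson (2013).

Such a rejection leaves the main question open. Valid instruments also disagree when effects are heterogeneous, so a conventional test cannot say whether the design has failed (Imbens, 2014; Chow and Kasahara, 2026). HKSW consider heterogeneous effects as a relaxation that might leave the model just identified, and show that two stage least squares then easily has negative weights. They do not address whether validity itself remains testable.

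We show that it does. If we could observe one unit at every value of the instruments, we would check that its reduced form is proportional to its first stage. This is Sargan's restriction for that unit alone. Although each unit is observed only once, the data reveal whether this restriction holds for *almost every unit*. Heterogeneous effects therefore neither imitate a violation nor conceal one.

Our first result concerns the linear heterogeneous effects model of HKSW. Validity is identified whenever the average treatment effect exists, and an example with Cauchy effects shows that this condition cannot be dropped. The instruments may have small support and any correlation, and first stages may have any signs. Our second result lets each unit have an arbitrary dose response function. Under an overlap condition, one explicit moment equals the weighted average squared violation of the unit level Sargan restrictions. If overlap fails, or if first stages may have unit specific curvature, no moment equality restricts the outcome.

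We then turn to testing. In the linear model we obtain polynomial separation rates under both strategies, without knowing the distribution of the instruments. Under overlap, and with one known conditional density, we obtain a permutation test with the minimax rate for any number of sectors and any dependence among them.

Earlier tests of validity under heterogeneity mostly concern discrete treatments. They rest on inequalities that can refute validity but cannot confirm it (Balke and Pearl, 1997; Kitagawa, 2015). With a continuous treatment and no structure, validity is untestable (Gunsilius, 2021). Guo et al. (2026) test it when the dose response is nonlinear but common to all units.

The closest work is Masten (2018) and Hoderlein, Holzmann and Meister (2017). With valid instruments, the marginal distribution of a random treatment effect is identified, but the joint distribution of the random coefficients is not. Validity is a property of that unidentified joint distribution, and we show that it is identified nonetheless. The first step in the proof of Theorem 2.1 is the moment argument of Beran and Millar (1994) and Masten (2018).

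Several other tools are borrowed. Integrating a conditional density over an instrument appears in Kasy (2014), as corrected by Hoderlein et al. (2016), and inverse density weighting in Lewbel (2000). Theorem 2.2 exploits the nonuniqueness of the interior Radon problem (Natterer, 1986), and Theorem 3.1(i) adapts the support theorem of Strichartz (1982). Section 4 uses polynomial approximation and moment matching (Lepski, Nemirovski and Spokoiny, 1999), testing after resampling (Thams et al., 2023), and second moment bounds for permutation tests (Kim, Balakrishnan and Wasserman, 2022).

Section 2 gives the identification results, Section 3 their limits, and Section 4 the tests. Section 5 draws practical conclusions. Proofs are in the Appendix.

## 2 Overidentification

Let $Y$ be an outcome, $X$ a scalar treatment, and $V\in\mathbb R^d$ a vector of $d\ge2$ instruments. Controls are held fixed throughout. We assume
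$$
X=\eta+a'V,\qquad Y=g(X)+\gamma'V,\qquad \theta\equiv(\eta,a,g,\gamma)\ \text{ independent of }V, \tag{1}
$$
with $a\neq0$ almost surely. Every component of the type $\theta$, including the measurable function $g$, is unit specific, and the components may be arbitrarily dependent. We call a distribution of $(\theta,V)$ a *structure*. Two structures are *observationally equivalent* if they imply the same distribution of $(Y,X,V)$.

In the heterogeneous effects model of HKSW,
$$X_i=\mathcal Z'\Lambda_iS_i+\eta_i,\qquad Y_i=X_i\beta_i+\varepsilon_i,$$
with shocks $\mathcal Z\in\mathbb R^p$, shares $S_i\in\mathbb R^p$, and a diagonal matrix $\Lambda_i$. When we condition on the shocks, this is (1) with $V=S_i$, $a=\Lambda_i\mathcal Z$ and $\gamma=0$. If the shares sum to one, we first substitute one of them out. When identification comes from the shocks, $V=\mathcal Z$ and $a=\Lambda_iS_i$. Section 4.3 accounts for the fact that all units then face the same draw of $V$.

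The term $\gamma'V$ is the failure we wish to detect. It covers direct effects of the instruments, as well as omitted sectoral shocks that reach the outcome through the same shares. A direct effect proportional to a unit's own first stage cannot be distinguished from an effect of $X$, even if that unit is observed at every value of $V$. We absorb this component into $g$ and normalize
$$a'\gamma=0 .$$
A structure is *valid* if $\gamma=0$ almost surely. This is equivalent to $\kappa=0$, where
$$
\kappa\equiv E\left[\frac{\|\gamma\|^2}{\|a\|}\right]. \tag{2}
$$

### 2.1 Linear Effects

Suppose $g(x)=\varepsilon+\beta x$. The reduced form is then $Y=\nu+b'V$, with $\nu=\varepsilon+\beta\eta$ and $b=\beta a+\gamma$. Validity says that $b$ is proportional to $a$ for almost every unit. A conventional test asks whether $E[b]$ is proportional to $E[a]$, which is neither necessary nor sufficient.

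**Assumption 2.1.** (i) Model (1) holds with $g(x)=\varepsilon+\beta x$; (ii) $V$ has a density that is positive on some ball; (iii) $E[\exp(t\|(\eta,a,\nu,b)\|)]<\infty$ for some $t>0$.

**Theorem 2.1.** *Consider structures satisfying Assumption 2.1, and let $\mathsf C$ be a standard Cauchy variable independent of $\theta$. The distribution of $(Y,X,V)$ determines that of*
$$R\equiv\beta+\frac{\|\gamma\|}{\|a\|}\,\mathsf C .$$

*(i) $E|R|<\infty$ if and only if the structure is valid and $E|\beta|<\infty$. Hence a valid structure with $E|\beta|<\infty$ is not observationally equivalent to any invalid structure.*

*(ii) If $E[\|b\|/\|a\|]<\infty$, then $E[\beta]$ and $E[\|\gamma\|/\|a\|]$ are both identified.*

*(iii) For every distribution of $V$, some valid structure with standard Cauchy $\beta$ is observationally equivalent to a structure with $\gamma\ne0$ almost surely. Both have bounded $(\eta,a,\nu,b)$.*

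The variable $R$ is a unit's Wald ratio along a random direction in the space of instruments. Some directions barely move the unit's treatment. If $\gamma=0$ they barely move its outcome either, while if $\gamma\neq0$ the ratio explodes.

The theorem also shows that first stage heterogeneity can repair a design.

**Corollary 2.1.** *Consider structures satisfying Assumption 2.1 in which $Y=\varepsilon^\circ+\beta^\circ X+u'V$ for a nonrandom vector $u$, $E|\beta^\circ|<\infty$, and no line through the origin contains $a$ almost surely. Then $u$ and the distribution of $\beta^\circ$ are identified.*

With $V=S_i$, the vector $u$ collects omitted sectoral shocks. These make the shares endogenous, and they may be related to the observed shocks in any way. Thus neither of the usual exogeneity conditions is needed. The corollary is related in spirit to identification through heteroskedasticity (Lewbel, 2012), but it allows $\beta^\circ$ to vary and to depend on $a$.

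### 2.2 Unrestricted Effects

We now leave $g$ unrestricted and ask more of the instruments.

**Assumption 2.2.** (i) Model (1) holds; (ii) $V$ has a density $f$ that is bounded away from zero on the unit ball; (iii) for some $0<r<1$ and some interval $\mathcal X$ of positive length, almost surely $|x-\eta|\le r\|a\|$ for all $x\in\mathcal X$.

Part (iii) is the overlap condition: every unit reaches each treatment level in $\mathcal X$ at some $v$ with $\|v\|\le r$. An affine change of $V$ replaces the ball by any ellipsoid.

Choose a bounded density $\phi$ on $\mathcal X$, and a smooth function $H$ supported in $(r^2,1)$ with $\int H=2$. Define
$$
\omega(v)\equiv(-\pi)^{1-d}\int_{\mathbb R^{d-1}}H^{(d-1)}\big(\|v\|^2+\|w\|^2\big)\,dw,
\qquad
\Omega\equiv\frac{\phi(X)\,\omega(V)}{f(V)} . \tag{3}
$$
The function $\omega$ vanishes outside the unit ball, so $\Omega$ is bounded.

**Theorem 2.2.** *Let Assumption 2.2 hold.*

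*(i) If the structure is valid, then $E[h(Y,X)\,\Omega]=0$ for every bounded measurable $h$.*

*(ii) For every structure with $E[Y^2\phi(X)]<\infty$,*
$$E[Y^2\,\Omega]=\kappa .$$
*In particular, the structure is valid if and only if $E[Y^2\Omega]=0$.*

The instrument values that give a unit treatment $x$ form a hyperplane, and validity says that its outcome is constant there. The hyperplane is unknown, but $\omega$ integrates to zero over every hyperplane that passes within $r$ of the origin. This removes $g(x)$ unit by unit and leaves only the direct effect. Since that effect enters squared, violations by different units cannot cancel.

**Remark 2.1.** The proof applies to $m<d$ treatments. Replace $d-1$ by $d-m$ in (3) and $\|a\|$ by $\det(a'a)^{1/2}$ in (2), and require the level sets of the first stage to pass within $r$ of the origin. ∎

## 3 Just Identification?

We next show that Theorem 2.2 needs both overlap and a linear first stage. Let $f$ be bounded, positive on the unit ball, and zero outside it. Let $\Theta$ be an open connected subset of $\mathbb R\times(\mathbb R^d\setminus\{0\})$, describing the first stages that the researcher allows.

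A bounded measurable function $\psi$ is a *restriction* if $E[\psi(Y,X,V)]=0$ for every valid structure with $(\eta,a)\in\Theta$ and instrument density $f$. It is *vacuous* if, for every $y$, we have $\psi(y,x,v)=\psi(0,x,v)$ for almost every $(x,v)$ in
$$\mathcal A\equiv\{(\eta+a'v,\,v):(\eta,a)\in\Theta,\ \|v\|<1\}.$$
A vacuous restriction says nothing about the outcome.

**Theorem 3.1.** *Every restriction is vacuous in each of the following cases.*

*(i) For every $x$ there is $(\eta,a)\in\Theta$ with $|x-\eta|>\|a\|$.*

*(ii) Restrictions must also hold for the first stages $X=\eta+a'V+V'QV$, with $(\eta,a)\in\Theta$ and $Q$ any symmetric matrix in a neighborhood of zero.*

Suppose $\|a\|$ is bounded away from zero on $\Theta$ and $f$ is bounded away from zero on the ball. Set
$$r^*\equiv\inf_x\ \sup_{(\eta,a)\in\Theta}\frac{|x-\eta|}{\|a\|}.$$
Theorems 2.2 and 3.1 then give a threshold. If $r^*<1$, one moment detects every violation. If $r^*>1$, no restriction involves the outcome at all. Theorem 3.1 concerns equalities and does not rule out inequality restrictions.

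## 4 Overidentification Tests

### 4.1 The Approach

We first estimate $\kappa$ in the linear model, without overlap and without knowing $f$. The starting point is the identity
$$
\frac{\|\gamma\|^2}{\|a\|}=\frac{\partial^2}{\partial t^2}\|a+tb\|\,\Big|_{t=0}. \tag{4}
$$
The same derivative of an *even power* of the norm can be read off a regression. Let $M_m(v)\equiv E[Y^2X^{2m-2}\mid V=v]$, a polynomial of degree at most $2m$, and let $\Delta$ be the Laplacian. We show in the Appendix that
$$
\frac{\Delta^mM_m(0)}{(2m-2)!}=E\left[\frac{\partial^2}{\partial t^2}\|a+tb\|^{2m}\Big|_{t=0}\right]. \tag{5}
$$

It remains to approximate the square root. Given a bound $K\ge1$ on $\|a\|$, let $F_k(s)=\sum_{m=0}^kc_{km}s^m$ be the Taylor polynomial of $\sqrt s$ of degree $k$ at $s=K^2$. Let $P_k(v)$ be the vector of monomials of degree at most $2k$, and let $\hat\Gamma$ estimate $\Gamma\equiv E[P_k(V)P_k(V)']$. Define
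$$
\hat M_m(v)\equiv P_k(v)'\hat\Gamma^{-1}\frac1n\sum_{i=1}^nP_k(V_i)Y_i^2X_i^{2m-2},
\qquad
\hat\kappa\equiv\sum_{m=1}^kc_{km}\frac{\Delta^m\hat M_m(0)}{(2m-2)!},
$$
with $\hat\kappa=0$ if $\hat\Gamma$ is singular.

### 4.2 Conditioning on Shocks

Here $\hat\Gamma$ is the sample average of $P_k(V_i)P_k(V_i)'$, so each $\hat M_m$ is a least squares fit.

**Assumption 4.1.** (i) The sample is i.i.d. from (1) with linear $g$; (ii) $\|(\eta,a,\nu,b)\|\le K$ and $\|a\|\ge1/K$; (iii) $\|V\|\le K$, and $V$ has density at least $1/K$ on $[-1,1]^d$.

**Theorem 4.1.** *(i) There are $c_0,\tau,C>0$, depending only on $(K,d)$, such that under Assumption 4.1 and with $k=1+\lfloor c_0\log n\rfloor$,*
$$P\big(|\hat\kappa-\kappa|>n^{-\tau}\big)\le Cn^{-\tau}.$$

*(ii) For every $d\geq2$ and $\tau'>0$ there is a $K$ with the following property. For all large $n$, Assumption 4.1 admits a valid structure and a structure with $\kappa\ge n^{-\tau'}$ whose samples are within $1/n$ in total variation.*

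The test that rejects when $\hat\kappa>n^{-\tau}$ thus has size tending to zero, and power tending to one uniformly over $\kappa>2n^{-\tau}$. Part (ii) shows that no exponent works for all $K$. We do not determine the optimal exponent for a given $K$.

### 4.3 Identification Through Shocks

Now all units face one draw of the shocks, and
$$X_i=\eta_i+\sum_{j=1}^pS_{ij}\lambda_{ij}\mathcal Z_j,\qquad Y_i=\nu_i+\sum_{j=1}^pS_{ij}\zeta_{ij}\mathcal Z_j .$$
The model of HKSW is the case $\zeta_{ij}=\beta_i\lambda_{ij}$. Let $\mathcal G_n$ contain all shares and all unit specific coefficients, which may be dependent across units in any way.

For each unit choose a set $J_i$ of $d$ sectors on the basis of the shares, such as its $d$ largest. Let $V_i$, $a_i$ and $b_i$ list $\mathcal Z_j$, $S_{ij}\lambda_{ij}$ and $S_{ij}\zeta_{ij}$ over $j\in J_i$, and let $\gamma_i$ be the residual from projecting $b_i$ on $a_i$. Define
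$$\kappa_n\equiv\frac1n\sum_{i=1}^n\frac{\|\gamma_i\|^2}{\|a_i\|},\qquad n_e\equiv\Big(\sum_{j=1}^p\bar S_j^2\Big)^{-1},\qquad \bar S_j\equiv\frac1n\sum_{i=1}^nS_{ij}.$$
Thus $\kappa_n$ measures violations among each unit's main sectors, and $n_e$ is the inverse Herfindahl index of exposure. We compute $\hat\Gamma$ as if the coordinates of $V$ were independent draws from the empirical distribution of the shocks.

**Assumption 4.2.** (i) Given $\mathcal G_n$, the shocks are i.i.d., bounded by $K$, and have density at least $1/K$ on $[-1,1]$; (ii) $|\eta_i|,|\nu_i|,|\lambda_{ij}|,|\zeta_{ij}|\le K$ and $\|a_i\|\ge1/K$; (iii) $S_{ij}\ge0$, $\sum_jS_{ij}\le1$, and $S_{ij}\ge1/K$ for $j\in J_i$.

**Theorem 4.2.** *There are $c_0,\tau,C>0$, depending only on $(K,d)$, such that under Assumption 4.2 and with $k=1+\lfloor c_0\log n_e\rfloor$,*
$$P\big(|\hat\kappa-\kappa_n|>n_e^{-\tau}\mid\mathcal G_n\big)\le Cn_e^{-\tau}.$$

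Units may have positive shares in all $p$ sectors, and the distribution of the shocks need not be known.

### 4.4 Many Sectors

We return to unrestricted $g$ and let $d$ be arbitrarily large. Write $V=(U,T)$ with $U$ scalar, and partition $a=(a_1,a_{-1})$ and $\gamma=(\gamma_1,\gamma_{-1})$ accordingly. The instrument $U$ is not assumed to be excluded.

**Assumption 4.3.** (i) The sample is i.i.d. from (1), with $a_1\neq0$; (ii) the conditional density $f(u\mid t)$ of $U$ given $T$ is known; (iii) for a known $\underline f>0$ and a known bounded interval $\mathcal X$ of positive length, almost surely
$$f\Big(\frac{x-\eta-a_{-1}'T}{a_1}\ \Big|\ T\Big)\ge\underline f\quad\text{for all }x\in\mathcal X .$$

Part (iii) says that $U$ alone provides overlap. The test has two steps.

1. Retain each unit independently with probability $1\{X_i\in\mathcal X\}\,\underline f/f(U_i\mid T_i)$.
2. Compute any statistic of the retained $(Y_i,X_i,T_i)$. The p-value is the fraction of permutations of the retained $T_i$ that give a value at least as large.

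Let $\varpi$ be the probability that a unit is retained, and let $E^*$ denote expectation given retention. Holding $X$ fixed, the effect of $T$ on $Y$ is $c\equiv\gamma_{-1}-\gamma_1a_{-1}/a_1$. Since $a'\gamma=0$, we have $c=0$ exactly when $\gamma=0$. We measure violations by $\kappa^*\equiv E^*\|c\|^2$.

For the power results, let $T$ be bounded with a nonsingular covariance matrix. For a $d\times d$ matrix $M$ put $m_M(t)\equiv(1,t')M(1,t')'$, and let $M_{22}$ be the block that multiplies $tt'$. Let $\mathcal M$ be the set of positive semidefinite $M$ with $m_M(T)\le1$ almost surely, and define
$$\rho_n\equiv\sup\big\{\operatorname{tr}M_{22}:\ M\in\mathcal M,\ \operatorname{Var}\{m_M(T)\}\le1/n\big\}.$$

**Theorem 4.3.** *Let Assumption 4.3 hold and fix $\alpha,\delta\in(0,1)$.*

*(i) For every valid structure, every $(n,d)$, and every statistic, the p-value is at most $\alpha$ with probability at most $\alpha$.*

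*(ii) There are a constant $C=C(\alpha,\delta)$ and a function $w$, depending only on $n$ and the distribution of $T$, with the following property. The test based on $\sum_iY_i^2w(T_i)$ has power at least $1-\delta$ whenever $E^*[Y^4\mid T]\le1$, $n\varpi\ge C$, and*
$$\kappa^*\ge C\rho_n/\sqrt\varpi .$$

*(iii) Fix any nonrandom first stage satisfying Assumption 4.3, and let $0<\epsilon\le1/4$. There are a valid structure and a structure with $\kappa^*\ge\epsilon\rho_n/2$ whose samples are within $2\epsilon$ in total variation. Both have this first stage and satisfy $E^*[Y^4\mid T]\le1$, and in both the outcome depends only on $T$ and the type.*

*(iv) Suppose the coordinates of $T$ are independent, with mean zero, variance one, $|T_j|\le K$, and $\min_{s_0,s_1}E(T_j^2-s_0-s_1T_j)^2\ge1/K$. Then, up to constants depending only on $K$,*
$$\rho_n\asymp\min\{1,\sqrt{d/n}\}.$$

When $\varpi$ is bounded away from zero, $\rho_n$ is therefore the minimax separation rate for every such distribution of $T$. The upper bound allows arbitrary heterogeneous effects. The lower bound holds even when the first stage is known and the treatment is known to have no effect. Unrestricted heterogeneity costs at most a constant multiple of $\varpi^{-1/2}$.

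## 5 Summary and Recommendations

Under the conditions above, allowing heterogeneous effects does not make a shift-share design just identified. The overidentifying restrictions hold unit by unit, and they can be checked in one cross section. Three conclusions follow for applied work.

- A rejection of constant effects should not simply be attributed to heterogeneity. That explanation implies $\kappa=0$, which can be tested.
- Instrument strength determines how much can be left unrestricted. With overlap, the dose response may be arbitrary. Without it, linear effects suffice, but detection can be slow.
- The results rest on a linear first stage and on full independence between instruments and types. The guarantee that every violation is detected concerns direct effects that are linear in the instruments. A rejection may reflect a failure of any of these conditions.

Theorems 4.1 and 4.2 are rate results. We have not calibrated these tests in simulations or applied them to data.

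## Appendix

### A.1 Proofs for Section 2

*Proof of Theorem 2.1.* For $(t_1,t_2)\in\mathbb R^2$ and $k\ge1$, independence gives
$$E[(t_1X+t_2Y)^k\mid V=v]=E[(t_1\eta+t_2\nu+(t_1a+t_2b)'v)^k].$$
This polynomial in $v$ is identified almost everywhere on a ball, hence everywhere. Its homogeneous part of degree $k$ is $E[(t_1a'v+t_2b'v)^k]$. By Assumption 2.1(iii) these moments determine the distribution of $t_1a'v+t_2b'v$. By the Cramér–Wold theorem, the distribution of $(a'v,b'v)$ is identified for every $v\in\mathbb R^d$.

Let $G\sim N(0,I_d)$ be independent of $\theta$. The distribution of
$$\frac{b'G}{a'G}=\beta+\frac{\gamma'G}{a'G}$$
is then identified. Given $\theta$, the variables $\gamma'G$ and $a'G$ are independent centered normals, because $a'\gamma=0$. The ratio is therefore distributed as $R$.

(i) $E[|R|\mid\theta]$ equals $|\beta|$ when $\gamma=0$ and is infinite otherwise.

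(ii) Let $\iota^2=-1$ and $z\equiv\iota\beta-\|\gamma\|/\|a\|$, so that $|z|=\|b\|/\|a\|$. For $t>0$ we have $E[e^{\iota tR}]=E[e^{tz}]$ and $|e^{tz}-1|\le t|z|$. By dominated convergence, $(E[e^{\iota tR}]-1)/t\to E[z]$ as $t\downarrow0$.

(iii) It suffices to take $d=2$, since further coefficients can be set to zero. Let $\varphi$ and $\xi$ be independent uniform angles, let $e(\varphi)\equiv(\cos\varphi,\sin\varphi)'$, and let $\eta=\nu=0$. In both structures set $a=\cos\xi\;e(\varphi)$. In the first set $b=\sin\xi\;e(\varphi)$, so that $\gamma=0$ and $\beta=\tan\xi$. In the second set $b=\cos\xi\;e(\varphi-\pi/2)$, so that $\gamma=b\ne0$. At $v=s\,e(\varphi_0)$, the vector $(X,Y)'$ equals
$$s\cos(\varphi-\varphi_0)\,e(\xi)\qquad\text{and}\qquad s\cos\xi\;e(\varphi-\varphi_0)$$
respectively. These have the same distribution. ∎

*Proof of Corollary 2.1.* Take two observationally equivalent structures in the class, with vectors $u$ and $\tilde u$, and replace $Y$ by $Y-\tilde u'V$ in both. The second becomes valid with integrable effects. By Theorem 2.1(i) the first becomes valid too, so $u-\tilde u$ is almost surely a multiple of $a$. Since $a$ is not confined to a line, $u=\tilde u$. For the new outcome, $R$ is distributed as $\beta^\circ$. ∎

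**Lemma A.1.** *Let $e$ be a unit vector, $|s|\le r$, $\gamma\perp e$ and $y\in\mathbb R$. Then*
$$\int_{e^\perp}\omega(se+w)\,dw=0,\qquad\int_{e^\perp}(y+\gamma'w)^2\,\omega(se+w)\,dw=\|\gamma\|^2 .$$

*Proof.* For smooth $F$ vanishing on $[1,\infty)$, put $J_lF(t)\equiv\int_{\mathbb R^l}F(t+\|w\|^2)\,dw$. Fubini's theorem gives $J_lJ_{l'}=J_{l+l'}$, and polar coordinates give $J_2F'=-\pi F$. By (3), $\omega(v)=W(\|v\|^2)$ with $W=(-\pi)^{1-d}J_{d-1}H^{(d-1)}$. Hence
$$J_{d-1}W=(-\pi)^{1-d}J_2^{\,d-1}H^{(d-1)}=H,$$
and the first integral equals $H(s^2)=0$.

Let $\tilde W(t)\equiv\int_t^\infty W$. Then $w_1W(s^2+\|w\|^2)=-\frac12\partial_{w_1}\tilde W(s^2+\|w\|^2)$, and integration by parts yields
$$\int_{\mathbb R^{d-1}} w_1^2\,W(s^2+\|w\|^2)\,dw=\tfrac12J_{d-1}\tilde W(s^2)=\tfrac12\int_{s^2}^\infty H=1 .$$
Now expand $(y+\gamma'w)^2$. The constant term integrates to zero, the linear term is odd, and the quadratic term gives $\|\gamma\|^2$ by rotation invariance. ∎

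*Proof of Theorem 2.2.* Condition on $\theta$ and write $v=sa/\|a\|+w$ with $w\perp a$. The treatment is $x=\eta+s\|a\|$ and the outcome is $g(x)+\gamma'w$. Whenever $h(Y,X)\Omega$ is integrable,
$$E[h(Y,X)\Omega\mid\theta]=\frac1{\|a\|}\int\phi(x)\int_{a^\perp}h\big(g(x)+\gamma'w,\,x\big)\;\omega\Big(\frac{(x-\eta)\,a}{\|a\|^2}+w\Big)\,dw\,dx .$$
Overlap gives $|s|\le r$ for $x\in\mathcal X$. By Lemma A.1, the inner integral is zero if $\gamma=0$, and it equals $\|\gamma\|^2$ if $h(y,x)=y^2$. Taking expectations proves both parts. ∎

### A.2 Proofs for Section 3

*Proof of Theorem 3.1.* Fix $y$ and put $D(x,v)\equiv\{\psi(y,x,v)-\psi(0,x,v)\}f(v)$. This function is bounded and vanishes for $\|v\|>1$. Write an admissible first stage as $\eta+\ell(v)$, where $\ell(v)=a'v+v'Qv$ and $Q=0$ in case (i). For a Borel set $B$, compare the nonrandom types with $g=y1_B$ and with $g=0$. This gives
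$$\int1_B(\eta+\ell(v))\,D(\eta+\ell(v),v)\,dv=0 .$$

Let $I\times N\subset\Theta$, with $I$ an open interval and $N$ an open ball. Let $a\in N$ and $\chi\in C_c^\infty(I)$. Multiply the last display by $\chi(\eta)$, integrate over $\eta$, and substitute $x=\eta+\ell(v)$. Since $B$ is arbitrary, for almost every $x$,
$$\int\chi(x-\ell(v))\,D(x,v)\,dv=0 . \tag{A.1}$$
The left side is continuous in $(a,Q,\chi)$, with the supremum norm on $\chi$, and these arguments range over a separable set. One null set of $x$ therefore serves for all of them. Fix $x$ outside it.

For a polynomial $P$, let $\mu_{a,P}$ be the image of the signed measure $P(v)D(x,v)\,dv$ under $v\mapsto x-a'v$. If $P$ is a monomial of degree $j$, differentiating (A.1) $j$ times in $a$ at $Q=0$ gives $\int\chi^{(j)}d\mu_{a,P}=0$. Thus on $I$ the measure $\mu_{a,P}$ has a polynomial density $p_{a,P}$ of degree less than $j$, which is zero if $j=0$. By the Weierstrass theorem,
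$$p_{a,P}=0\text{ for all }P\quad\Longrightarrow\quad D(x,\cdot)=0\text{ a.e. on }\{v:x-a'v\in I\}. \tag{A.2}$$

Call $(\eta,a)\in\Theta$ *clear* if $D(x,\cdot)=0$ almost everywhere on the slab $\{v:|x-\eta-a'v|<\epsilon\}$ for some $\epsilon>0$. It suffices to show that every pair is clear, because countably many of these open slabs then cover the section of $\mathcal A$ at $x$.

(i) Since $D(x,\cdot)$ vanishes outside the unit ball, the clear pairs form an open set, which contains any pair with $|x-\eta|>\|a\|$. Let $(\eta_0,a_0)\in\Theta$ be a limit of clear pairs. Choose $\epsilon$ so that $I\times N\subset\Theta$, where $I=(\eta_0-2\epsilon,\eta_0+2\epsilon)$ and $N$ is the ball of radius $\epsilon$ around $a_0$. Take a clear pair $(\eta_1,a_1)\in I\times N$.

Every $p_{a_1,P}$ vanishes near $\eta_1$, and hence identically. By (A.2), $D(x,\cdot)=0$ almost everywhere on $\{|x-\eta_0-a_1'v|<2\epsilon\}$. Within the unit ball this set contains $\{|x-\eta_0-a_0'v|<\epsilon\}$, so $(\eta_0,a_0)$ is clear. The clear set is thus nonempty, open and closed in $\Theta$. It equals $\Theta$ by connectedness.

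(ii) A monomial of degree $2j$ is a product of $j$ quadratic monomials. Differentiating (A.1) $j$ times in $Q$ at $Q=0$ therefore shows that $p_{a,\tilde P}$ has degree less than $j$ whenever $\tilde P$ is homogeneous of degree $2j$. Take $\tilde P(v)=(a'v)^jP(v)$, with $P$ a monomial of degree $j$. Then $p_{a,\tilde P}(\eta)=(x-\eta)^jp_{a,P}(\eta)$, which has degree less than $j$ only if $p_{a,P}=0$. By (A.2), every pair is clear. ∎

### A.3 Proofs for Sections 4.1–4.3

Identity (4) follows by differentiation, since $\|\gamma\|^2=\|b\|^2-(a'b)^2/\|a\|^2$. For (5), differentiate
$$\Delta^m\big((a+tb)'v\big)^{2m}=(2m)!\,\|a+tb\|^{2m}$$
twice in $t$ at zero. This gives
$$\Delta^m\big[(a'v)^{2m-2}(b'v)^2\big]=(2m-2)!\;\partial_t^2\|a+tb\|^{2m}\big|_{t=0}.$$
The expectation of the bracket is the part of $M_m$ of degree $2m$, and $\Delta^m$ annihilates the rest.

*Proof of Theorems 4.1(i) and 4.2.* For Theorem 4.1 set $n_e=n$ and $\kappa_n=\kappa$. For Theorem 4.2 condition on $\mathcal G_n$ and set
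$$M_m(v)=\frac1n\sum_iE[Y_i^2X_i^{2m-2}\mid V_i=v].$$
The shocks outside $J_i$ are independent of $V_i$ and enter only the intercepts. So (5) holds with the expectation replaced by an average over $i$. Below, $c$ and $C$ are positive constants that depend only on $(K,d)$ and may change from line to line.

*Step 1: approximation.* We have $F_k(s)=K\sum_{j\le k}\binom{1/2}{j}(s/K^2-1)^j$, so $\sum_m|c_{km}|\le K2^{k+1}$. On $[K^{-2},K^2]$ we have $|s/K^2-1|\le1-K^{-4}$. There the first two derivatives of $F_k(s)-\sqrt s$ are bounded by $Ce^{-ck}$. For any smooth $F$,
$$\partial_t^2F(\|a+tb\|^2)\big|_{t=0}=2F'(\|a\|^2)\|b\|^2+4F''(\|a\|^2)(a'b)^2 .$$
By (4) and (5), the quantity $\bar\kappa\equiv\sum_{m=1}^kc_{km}\Delta^mM_m(0)/(2m-2)!$ therefore satisfies $|\bar\kappa-\kappa_n|\le Ce^{-ck}$.

*Step 2: norms.* The dimension of $P_k$ is at most $(2k+1)^d$. The orthonormal product Legendre polynomials on $[-1,1]^d$ of degree at most $2k$ have coefficients bounded by $e^{Ck}$. The lower bound on the density then gives $\lambda_{\min}(\Gamma)\ge e^{-Ck}$. The coefficient vector $\vartheta_m$ of $M_m$ has norm at most $e^{Ck}$.

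For a monomial $P$, the number $\Delta^mP(0)$ is zero unless $P$ has degree $2m$, and is then at most $d^m(2m)!$. Writing $\hat\vartheta_m$ for the coefficient vector of $\hat M_m$, we obtain
$$|\hat\kappa-\bar\kappa|\le e^{Ck}\max_m\|\hat\vartheta_m-\vartheta_m\| .$$

*Step 3: sampling error.* Let $\hat s_m\equiv n^{-1}\sum_iP_k(V_i)Y_i^2X_i^{2m-2}$. All $V_i$ have the same distribution, so $E[\hat s_m]=\Gamma\vartheta_m$. We claim that
$$E\|\hat\Gamma-\Gamma\|^2+\sum_{m\le k}E\|\hat s_m-\Gamma\vartheta_m\|^2\le e^{Ck}/n_e . \tag{A.3}$$
Under Assumption 4.1 this holds because the summands are i.i.d. and bounded by $e^{Ck}$.

Under Assumption 4.2, changing $\mathcal Z_j$ changes the $i$th summand of $\hat s_m$ by at most
$$e^{Ck}\big(S_{ij}+1\{j\in J_i\}\big)\le e^{Ck}(1+K)S_{ij}.$$
It thus changes $\hat s_m$ by at most $e^{Ck}\bar S_j$. The Efron–Stein inequality bounds the variance of a function of independent variables by half the sum of its expected squared changes under resampling of each variable. This gives the bound for $\hat s_m$.

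Each entry of $\hat\Gamma$ is a product of $d$ sample moments of the shocks, of order at most $4k$, so its mean squared error is at most $e^{Ck}/p$. Since $\sum_j\bar S_j\ge1/K$, the Cauchy–Schwarz inequality gives $1/p\le K^2/n_e$. This proves (A.3).

*Step 4: conclusion.* By (A.3), outside an event of probability $e^{Ck}n_e^{-1/2}$, all the errors in (A.3) have norm at most $n_e^{-1/4}$. Also
$$\hat\vartheta_m-\vartheta_m=\hat\Gamma^{-1}\big\{(\hat s_m-\Gamma\vartheta_m)-(\hat\Gamma-\Gamma)\vartheta_m\big\}.$$
For small $c_0$ and large $n_e$ we then have $\lambda_{\min}(\hat\Gamma)\ge\lambda_{\min}(\Gamma)/2$, and so $|\hat\kappa-\bar\kappa|\le e^{Ck}n_e^{-1/4}$. Take $c_0$ small enough that $e^{Ck}\le n_e^{1/8}$ for large $n_e$, and take $0<\tau<\min\{1/8,cc_0\}$. With Step 1 this proves the claim for large $n_e$. Enlarging $C$ covers the remaining values. ∎

*Proof of Theorem 4.1(ii).* Let $V$ be uniform on $[-1,1]^d$. Only its first two coordinates will have nonzero coefficients, so we write $v\in[-1,1]^2$. Let $\varphi$ be a uniform angle.

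Let $\Pi$ be the distribution of $(a,b)=(e(\varphi),e(\varphi-\pi/2))$. Under $\Pi$ we have $\|\gamma\|^2/\|a\|=1$, and $(a'v,b'v)'$ is distributed as $\|v\|e(\varphi)$. For $z\in[1,2]^2$, let $\Pi_z$ be the distribution of $(a,b)=(z_1e(\varphi),z_2e(\varphi))$. Under $\Pi_z$ we have $\gamma=0$, and $(a'v,b'v)'$ is distributed as $\|v\|\cos(\varphi)\,z$.

Define a linear functional $\mathcal L$ on polynomials of degree at most $k$ by
$$\mathcal L(z_1^jz_2^l)=\frac{E[\cos^j\varphi\,\sin^l\varphi]}{E[\cos^{j+l}\varphi]}\quad\text{for even }j+l,$$
and by zero for odd $j+l$. By Hölder's inequality these values lie in $[-1,1]$. Let $\sigma=\sum_P\mathcal L(P)P$, summing over the orthonormal product Legendre polynomials on $[1,2]^2$ of degree at most $k$. Then $\sigma$ represents $\mathcal L$, $\int\sigma=1$, and $\int|\sigma|\le e^{C_0k}$ for an absolute constant $C_0$.

Let $\sigma_+$ and $\sigma_-$ be the positive and negative parts of $\sigma$, and let $s\equiv\int\sigma_+$. Consider the probability distributions
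$$\frac1s\int\Pi_z\,\sigma_+(z)\,dz\qquad\text{and}\qquad\frac1s\Big(\Pi+\int\Pi_z\,\sigma_-(z)\,dz\Big).$$
The first is valid and the second has $\kappa=1/s\ge e^{-C_0k}$. For every $v$ they give $(a'v,b'v)$ the same moments up to order $k$.

In both structures draw $\eta$ and $\nu$ independently of each other and of $(a,b)$, from a density $h$. Take $h$ to be the convolution of a smooth density on $[-1,1]$ with $k$ uniform densities on $[-L/k,L/k]$, where $L>6e$. Then $\|h^{(j)}\|_1\le(k/L)^j$ for $j\le k$.

Expand $h(x-a'v)h(y-b'v)$ in $(a'v,b'v)$ to order $k-1$. The polynomial terms have the same expectation in both structures. Since $|a'v|+|b'v|\le6$, the remainder has $L^1$ norm at most $(6k/L)^k/k!\le(6e/L)^k$. The two samples are therefore within $n(6e/L)^k$ in total variation.

For $k=\lceil2\log n/\log(L/6e)\rceil$ this is at most $1/n$, while $\kappa\ge e^{-C_0}n^{-2C_0/\log(L/6e)}$. Choose $L$ so that $2C_0/\log(L/6e)<\tau'$. Both structures satisfy Assumption 4.1 with $K=2L+6+2^d$. ∎

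### A.4 Proofs for Section 4.4

*Proof of Theorem 4.3.* (i) Let $A$ indicate retention. For bounded $h$, Assumption 4.3(iii) and the substitution $x=\eta+a_1u+a_{-1}'T$ give
$$E[A\,h(X)\mid\theta,T]=\frac{\underline f}{|a_1|}\int_{\mathcal X}h(x)\,dx .$$
Hence, given retention, $\theta$, $X$ and $T$ are mutually independent, and $T$ keeps its original distribution. Given which units are retained, their data are i.i.d. Under validity $Y=g(X)$, so $T$ is independent of $(Y,X)$. The retained sample is then invariant in distribution under permutations of the $T_i$, which proves (i).

(ii) Small multiples of the identity matrix show that $\rho_n>0$. For $M\in\mathcal M$,
$$1\ge E[m_M(T)]\ge\operatorname{tr}(M_{22}\operatorname{Var}\{T\}), \tag{A.4}$$
so $\rho_n<\infty$.

Solving the first stage for $U$ gives $Y=\tilde\varepsilon+c'T$, where $\tilde\varepsilon=g(X)+\gamma_1(X-\eta)/a_1$. Given retention, $(\tilde\varepsilon,c)$ is independent of $T$. It has a finite second moment matrix $M^*$, because $E^*[Y^2]\le1$ and $\operatorname{Var}\{T\}$ is nonsingular. Thus $E^*[Y^2\mid T]=m_{M^*}(T)$, with $M^*\in\mathcal M$ and $\operatorname{tr}M^*_{22}=\kappa^*$.

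Consider the functions $m_M(T)-E[m_M(T)]$ with $M\in\mathcal M$ and $\operatorname{tr}M_{22}\ge2\rho_n$. They form a convex subset of $L^2$, and each has norm at least $n^{-1/2}$. If this set is empty, no structure satisfies the hypotheses once $C\ge2$. Otherwise let $w$ be the element of least norm in its closure, rescaled to have norm one. Then $E[w]=0$, and the projection theorem gives $E[w\,m_M]\ge n^{-1/2}$ for all these $M$. Applying this to $(2\rho_n/\kappa^*)M^*$ yields
$$\mu\equiv E^*[Y^2w(T)]\ge\frac{\kappa^*}{2\rho_n\sqrt n}.$$

Condition on retaining $N\ge2$ units and write $w_i=w(T_i)$. The statistic $S=\sum_iY_i^2w_i$ has mean $N\mu$ and variance at most $N$. Over a uniform permutation of the $T_i$ it has mean $\bar w\sum_iY_i^2$ and variance at most $(N-1)^{-1}\sum_iY_i^4\sum_iw_i^2$. Its second moment over permutations is therefore at most
$$\Big(\sum_iY_i^4\Big)\Big(N\bar w^2+\frac1{N-1}\sum_iw_i^2\Big).$$
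The two factors have expectations at most $N$ and $3$. By the Markov and Chebyshev inequalities, with probability at least $1-3\delta/4$ their product is at most $48N/\delta^2$ and $S\ge N\mu-2\sqrt{N/\delta}$. On this event the p-value is at most $48N/(\delta S)^2$ whenever $S>0$. The test then rejects provided
$$\sqrt N\mu\ge\frac2{\sqrt\delta}+\frac7{\delta\sqrt\alpha}.$$
Finally, $N\ge n\varpi/2$ with probability at least $1-4/(n\varpi)$, and in that case $\sqrt N\mu\ge C/\sqrt8$. Taking $C$ large proves (ii).

(iii) Choose $M\in\mathcal M$ with $\operatorname{Var}\{m_M(T)\}\le1/n$ and $\operatorname{tr}M_{22}\ge\rho_n/2$. Let $Y=\xi+\tilde\varepsilon+c'T$, where $\xi\sim N(0,1/4)$ and $(\tilde\varepsilon,c)\sim N(0,\epsilon M)$ are independent. Then $\kappa^*\ge\epsilon\rho_n/2$. Given $V$, the outcome is centered normal with variance $s(T)=1/4+\epsilon\,m_M(T)\in[1/4,1/2]$.

For the valid structure let $Y\sim N(0,\bar s)$ be independent of $V$, with $\bar s=E[s(T)]$. In both structures $E^*[Y^4\mid T]\le3/4$. Since $z-1-\log z\le(z-1)^2$ for $z\ge1/2$, the Kullback–Leibler divergence between the samples is at most
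$$\frac n2\,E\big[(s(T)/\bar s-1)^2\big]\le8\epsilon^2 .$$
Pinsker's inequality gives the claim.

(iv) Let $p_j$ be the residual from projecting $T_j^2$ on $(1,T_j)$, divided by the variance of that residual, and let $w_0=\sum_jp_j$. By independence, $E[w_0]=0$, $E[w_0T]=0$, $E[w_0TT']=I$ and $E[w_0^2]\le K(d-1)$. Every $M$ in the definition of $\rho_n$ therefore satisfies
$$\operatorname{tr}M_{22}=E[w_0\,m_M(T)]\le\sqrt{K(d-1)/n},$$
and $\operatorname{tr}M_{22}\le1$ by (A.4).

Conversely, let $\lambda=\min\{1,\sqrt{(d-1)/n}\}$ and $m_M(t)=\lambda\|t\|^2/\{K^2(d-1)\}$. Then $m_M(T)\le1$, its variance is at most $\lambda^2/(d-1)\le1/n$, and $\operatorname{tr}M_{22}=\lambda/K^2$. ∎
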